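\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\newcommand{\Vo}{{V_{\mathrm o}}}
\newcommand{\Vi}{{V_{\mathrm i}}}
\newcommand{\Go}{G_{\mathrm o}}
\newcommand{\Eo}{E_{\mathrm o}}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\ev}{\mathrm{ev}}
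\newcommand{\no}{\mathrm{no}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lin}{span}

\title{Densities of Positivity and Eventual Positivity for the Dirichlet-to-Neumann Semigroup on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how often, as the potential $\lambda$ tends to infinity, the Dirichlet-to-Neumann semigroup on $m\ge2$ vertices of a quantum graph is positive, eventually positive without being positive, or neither. For arbitrary edge lengths all three behaviours have a density. The first density is bounded below independently of the lengths, and the third is at least $1/2$. For rationally independent lengths the first two add up to exactly $2^{1-m}$, whatever the graph. If the reduced graph has a cycle, then the second behaviour has positive density unless the vector of lengths lies in one of finitely many rational subspaces. These have codimension at least two, and for graphs with $n$ vertices, none of them inner, dimension at most $n-2$. Both bounds are sharp, and recognising the exceptional lengths is computationally hard.
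\end{abstract}

\section{Introduction and main results}
\label{sec:introduction}
This paper determines how often, and for which edge lengths, the Dirichlet-to-Neumann semigroup of a quantum graph is positive or eventually positive. We fix a finite, simple, connected graph $G=(V,E)$ with $E\ne\emptyset$ and a set $\Vo\subseteq V$ of $m\ge1$ \emph{outer vertices}. The vertices in $\Vi:=V\setminus\Vo$ are called \emph{inner}, and the components of the graph they induce are the \emph{inner components}. The \emph{reduced graph} $\Go=(\Vo,\Eo)$ of \cite{DGK} is the simple graph in which two outer vertices are adjacent if $G$ contains a path between them that meets no further outer vertex.

Given edge lengths $L\in(0,\infty)^E$, let $\Delta_\Vo$ be the Laplacian on the metric graph with Dirichlet conditions on $\Vo$ and Kirchhoff conditions on $\Vi$. Let $\lambda\in\bbR\setminus\sigma(-\Delta_\Vo)$. Every $x\in\bbR^\Vo$ extends uniquely to a continuous function $f$ that solves $f''+\lambda f=0$ on the edges and satisfies the Kirchhoff conditions on $\Vi$. The \emph{Dirichlet-to-Neumann operator} $D_{\lambda,\Vo}$ is the real symmetric matrix that sends $x$ to the vector of outer normal derivatives of $f$ on $\Vo$, summed over the edges at each vertex.

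A matrix semigroup $(e^{-tM})_{t\ge0}$ is \emph{positive} if its entries are non-negative for all $t>0$, and \emph{strongly positive} if they are strictly positive. We add the word \emph{eventually} if this is only required for large $t$.

\begin{definition}
A real symmetric matrix $M$ has \emph{type} $\pos$ if $(e^{-tM})_{t\ge0}$ is strongly positive, \emph{type} $\ev$ if it is eventually strongly positive but not positive, and \emph{type} $\no$ if it is not eventually positive. For $*\in\{\pos,\ev,\no\}$ let $\cS_*(L)$ be the set of $\lambda>0$ for which $D_{\lambda,\Vo}$ is defined and has type $*$. Its \emph{density} is
\[
 \delta_*(L):=\lim_{R\to\infty}\frac{|\cS_*(L)\cap(0,R)|}{R}.
\]
We call $L$ \emph{exceptional} if $\cS_\ev(L)=\emptyset$.
\end{definition}

Following work of Arendt and Mazzeo \cite{AM}, Daners \cite{D14} found that positivity, mere eventual positivity and the absence of both all occur on the disk. This example was a starting point for the general theory in \cite{DGK16}. Quantum graphs were treated by Daners, Gl\"uck and Kennedy. Their main result \cite[Theorem~1.3]{DGK} states that $D_{\lambda,\Vo}$ has type $\pos$ below $\sigma(-\Delta_\Vo)$ and never has type $\ev$ if $\Go$ is a tree. It further states that, \emph{for rationally independent edge lengths}, the set $\cS_\pos(L)$ is unbounded, $\cS_\no(L)$ is unbounded if $m\ge2$, and $\cS_\ev(L)$ is unbounded if $\Go$ has a cycle. They also show that $\cS_\pos(L)$ is unbounded for commensurable lengths \cite[Theorem~1.5]{DGK}, and that equal lengths are exceptional if $\Vo=V$ \cite[Remarks~1.4(a)]{DGK}. We know of no later improvement of these results.

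Our first theorem needs no assumption on the lengths.

\begin{theorem}
\label{thm:all}
There is a constant $c>0$, depending only on $G$ and $\Vo$, such that the following assertions hold for every $L\in(0,\infty)^E$.
\begin{enumerate}
\item The three densities exist, and their sum is $1$.
\item $\delta_\pos(L)\ge c$.
\item If $m\ge2$, then $\delta_\no(L)\ge1/2$.
\item Either $L$ is exceptional or $\delta_\ev(L)\ge c$.
\end{enumerate}
\end{theorem}

Under the hypothesis of \cite{DGK}, the total frequency of eventual positivity does not depend on the graph at all. The topology only decides how it is shared between the types $\pos$ and $\ev$.

\begin{theorem}
\label{thm:universal}
The densities take the same values $\delta_\pos,\delta_\ev,\delta_\no$ for all rationally independent $L$, and the following assertions hold.
\begin{enumerate}
\item $\delta_\pos+\delta_\ev=2^{1-m}$ and $\delta_\no=1-2^{1-m}$.
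\item If no inner component has more than two outer neighbours, then $\delta_\pos=2^{-|\Eo|}$. This applies in particular if $\Vo=V$ or if $\Go$ is a tree.
\item If $\Go$ has a cycle, then $\delta_\pos\le2^{-m}\le\delta_\ev$.
\end{enumerate}
\end{theorem}

It remains to find out when the first alternative in Theorem~\ref{thm:all}(iv) occurs. We write $\rk L$ for the dimension of the $\bbQ$-span of the edge lengths, so that rational independence means $\rk L=|E|$. A subspace of $\bbR^E$ is \emph{rational} if it is spanned by rational vectors.

\begin{theorem}
\label{thm:exceptional}
Suppose that $\Go$ has a cycle.
\begin{enumerate}
\item If $\rk L\ge|E|-1$, then $L$ is not exceptional.
\item If $\Vo=V$ and $\rk L\ge|V|-1$, then $L$ is not exceptional.
\item There is a finite, possibly empty, family of rational subspaces of $\bbR^E$ such that $L$ is exceptional if and only if it lies in one of them. They have dimension at most $|E|-2$, and at most $|V|-2$ if $\Vo=V$.
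\end{enumerate}
\end{theorem}

\begin{remarks}
(a) Theorem~\ref{thm:all} removes the independence hypothesis from parts (iii) and (iv) of \cite[Theorem~1.3]{DGK}. By Theorem~\ref{thm:exceptional}, part (v) needs only finitely many of the infinitely many conditions that make up this hypothesis. In all three parts, unboundedness is improved to positive density.

(b) The bound $1/2$ in Theorem~\ref{thm:all}, the bound $2^{-m}$ in Theorem~\ref{thm:universal} and both rank conditions in Theorem~\ref{thm:exceptional} are sharp; see Section~\ref{sec:examples}.

(c) The constant $c$ and the finite family of subspaces come from a compactness argument, and we do not compute them.
\end{remarks}

One might hope for a simple test for exceptional lengths that works on all graphs. Unless $\mathrm P=\mathrm{NP}$, there is no such test running in polynomial time. To state this, we describe lengths by vectors $b_e\in\bbZ^d$, meaning that $L_e=b_e\cdot\tau>0$ for a rationally independent $\tau\in\bbR^d$. By Proposition~\ref{prop:density} below, the choice of $\tau$ is irrelevant.

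\begin{proposition}
\label{prop:hard}
Given $G$ and $(b_e)_{e\in E}$, it is NP-hard to decide whether $\cS_\ev(L)\neq\emptyset$, even if $\Vo=V$ and $G$ is a triangle with pendant edges.
\end{proposition}

We turn spectral averages into integrals over a torus. This method goes back to Barra and Gaspard \cite{BG}; see \cite{BB} for its use in computing densities and \cite{RR} for dependent lengths. Measure preserving symmetries of the torus were applied to nodal statistics by Alon, Band and Berkolaiko \cite{ABB}. The finiteness in Theorem~\ref{thm:exceptional} is an instance of a theorem of Lawrence \cite{Law}. Limits in which $D_{\lambda,\Vo}$ becomes a discrete Laplacian appear in \cite[Section~5]{DGK}, and for definiteness and eventual positivity of Laplacians with negative weights we refer to \cite{ZB,Chen}.

Section~\ref{sec:examples} contains examples. Section~\ref{sec:matrix} represents the operator as a function on a torus, and Section~\ref{sec:limits} provides the limit theorems we need. Theorems~\ref{thm:all} and~\ref{thm:universal} are proved in Section~\ref{sec:densities}, and Theorem~\ref{thm:exceptional} and Proposition~\ref{prop:hard} in Section~\ref{sec:exceptional}. Facts on symmetric matrix semigroups are collected in Appendix~\ref{sec:appendix}.

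\section{Examples}
\label{sec:examples}
In this section $\theta_e:=\sqrt\lambda L_e$. The entry of $D_{\lambda,V}$ belonging to an edge $e$ is $-\sqrt\lambda/\sin\theta_e$; see Section~\ref{sec:matrix}.

\begin{example}
Let $\Vo=V$ and let all lengths be equal. By Lemma~\ref{lem:matrix} the type is $\pos$ or $\no$ according to the common sign of the $\sin\theta_e$. Hence $\delta_\pos(L)=\delta_\no(L)=1/2$. For rationally independent lengths on the same graph, Theorem~\ref{thm:universal} gives $\delta_\pos=2^{-|E|}$ and $\delta_\ev=2^{1-|V|}-2^{-|E|}$. If $G$ has exactly one cycle, both equal $2^{-m}$.
\end{example}

\begin{example}
Let $G$ be a star with inner centre and $m\ge3$ outer leaves, and label the edges by the leaves. The off-diagonal entries of $D_{\lambda,\Vo}$ are
\[
 -\frac{\sqrt\lambda}{\sin\theta_u\sin\theta_v\sum_w\cot\theta_w}.
\]
They are all negative precisely when the sines have a common sign and the sum of the cotangents is positive. For independent uniformly distributed angles these events are independent, with probabilities $2^{1-m}$ and $1/2$. So rationally independent lengths give $\delta_\pos=\delta_\ev=2^{-m}$. For the star with five leaves from \cite[Section~2]{DGK}, the three densities are $1/32$, $1/32$ and $15/16$.
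\end{example}

\begin{example}
Attach arbitrary trees to an equilateral triangle and let $\Vo=V$. Suppose that the semigroup is eventually strongly positive. By Lemma~\ref{lem:matrix}(iv), every cut contains an edge with $\sin\theta_e>0$. Each edge of the trees is a cut, and so are any two edges of the triangle. Hence all sines are positive, and so is the semigroup. Thus $L$ is exceptional. As the lengths on the trees are arbitrary, we can have $\rk L=|E|-2=|V|-2$ for every $|V|\ge3$.
\end{example}

\section{Matrix representation on a torus}
\label{sec:matrix}
Let $\bbT:=(\bbR/2\pi\bbZ)^E$, with Haar probability measure $\mu$. For $\alpha\notin\pi\bbZ$ put
\begin{equation}
\label{eq:q}
 q_\alpha(s,t):=(s^2+t^2)\cot\alpha-\frac{2st}{\sin\alpha}
 =\frac{(s-t)^2}{\sin\alpha}-(s^2+t^2)\tan\frac\alpha2 .
\end{equation}
If $\theta\in\bbT$ and no $\sin\theta_e$ vanishes, let $N(\theta)$ be the symmetric matrix on $\bbR^V$ with quadratic form $\sum_{e=uv\in E}q_{\theta_e}(x_u,x_v)$. Let $\Omega$ be the set of those $\theta$ for which moreover the $\Vi\times\Vi$ block, the \emph{inner block}, is invertible. For $\theta\in\Omega$ let $D(\theta)$ be the Schur complement of this block, with $D=N$ if $\Vi=\emptyset$.

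If $k>0$ and $kL\in\Omega$, then $k^2\notin\sigma(-\Delta_\Vo)$, because an eigenfunction would give a non-zero vector in the kernel of the inner block. The standard formulae in \cite[Propositions~1.2 and~4.1]{DGK} then say that
\begin{equation}
\label{eq:rep}
 D_{k^2,\Vo}=kD(kL).
\end{equation}
The inner block decomposes along the inner components. Hence $D(\theta)_{uv}=0$ if $u\ne v$ and $uv\notin\Eo$.

For \emph{resistances} $r\in(\bbR\setminus\{0\})^E$ let $K(r)$ be the Laplacian with quadratic form $\sum_{e=uv}(x_u-x_v)^2/r_e$. If its inner block is invertible, the Schur complement $\Lambda(r)$ is the \emph{response matrix}. It satisfies $\Lambda(r)\one=0$. If all $r_e>0$, then $\Lambda(r)$ is defined and is a Laplacian of $\Go$ with strictly positive weights on all edges; see \cite[Proposition~4.4]{DGK}. By \eqref{eq:q} we have $\varepsilon N(\varepsilon r)=K(r)+O(\varepsilon^2)$. So whenever $\Lambda(r)$ is defined, $\varepsilon r\in\Omega$ for small $\varepsilon>0$, and
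\begin{equation}
\label{eq:scaling}
 D(\varepsilon r)=\varepsilon^{-1}\Lambda(r)+O(\varepsilon).
\end{equation}

There are two symmetries. Extend $s\in\{\pm1\}^\Vo$ by $1$ to $V$, and let $h_s\in\bbT$ be $\pi$ on the edges whose ends have different signs and $0$ elsewhere. Since $q_{-\alpha}=-q_\alpha$ and $q_{\alpha+\pi}(x,y)=q_\alpha(x,-y)$, the set $\Omega$ is invariant under $\theta\mapsto-\theta$ and $\theta\mapsto\theta+h_s$, and
\begin{equation}
\label{eq:symmetry}
 D(-\theta)=-D(\theta),\qquad D(\theta+h_s)=\diag(s)D(\theta)\diag(s).
\end{equation}

The analogue of the next lemma for response matrices is due to Chen, Hua and Shi \cite{CHS}, extending \cite{PPP}. We include a short version of their induction on trees.

\begin{lemma}
\label{lem:generic}
For $\mu$-almost every $\theta$, no eigenvector of $D(\theta)$ has a zero entry. In particular, all eigenvalues of $D(\theta)$ are then simple.
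\end{lemma}
\begin{proof}
Fix $v\in\Vo$, with unit vector $\mathbf e_v$. A symmetric matrix $M$ has no eigenvector vanishing at $v$ if and only if the homogeneous polynomial
\[
 \chi(M):=\det(\mathbf e_v,M\mathbf e_v,\dots,M^{m-1}\mathbf e_v)
\]
is non-zero. As $\chi(D(\theta))$ is a quotient of trigonometric polynomials, we only have to show that it does not vanish identically. By \eqref{eq:scaling} it suffices to find positive resistances with $\chi(\Lambda(r))\ne0$.

Choose a spanning forest of $G$ with exactly one outer vertex in each component, and complete it to a spanning tree. The $m-1$ added edges define a tree $T$ on $\Vo$. Let the resistances tend to $0$ on the forest and to $\infty$ off the spanning tree. By the Dirichlet principle, every positively weighted Laplacian of $T$ is a limit of matrices $\Lambda(r)$ obtained in this way.

We show by induction on $m$ that $\chi\ne0$ for one such Laplacian, the case $m=1$ being trivial. Remove a leaf $w\ne v$, choose a Laplacian $M'$ on the remaining tree by induction, and put back the edge at $w$ with weight $\varepsilon$. Suppose that along a sequence $\varepsilon\to0$ there are unit eigenvectors vanishing at $v$. They are not constant and hence are orthogonal to $\one$. A limit point $x$ is an eigenvector of $M'\oplus0$ with $x_v=0$. By the choice of $M'$ we get $x=\pm\mathbf e_w$, which contradicts $x\perp\one$.
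\end{proof}

We call $(G,\Vo)$ \emph{thin} if $m\ge2$ and no inner component has more than two outer neighbours. Then $G$ splits into connected, edge-disjoint \emph{pieces} $G_j$, $j\in\Eo$. For $j=uv$, the piece consists of the edge $uv$, if present, and of all edges meeting an inner component with outer neighbours $u$ and $v$. An inner component with a single outer neighbour $u$ is added, with the edges meeting it, to one of the pieces containing $u$.

The matrices $D(\theta)$ and $\Lambda(r)$ are the sums of the corresponding $2\times2$ matrices of the pieces. The response matrix of $G_j$, if defined and non-zero, has quadratic form $(x_u-x_v)^2/R_j(r)$, where $R_j(r)$ is the \emph{effective resistance}. We write $B_j$ for the set of edges of $G_j$ whose individual removal separates $u$ from $v$ in $G_j$.

\section{Limit theorems}
\label{sec:limits}
A \emph{subtorus} is a closed connected subgroup of $\bbT$, or equivalently the image of a rational subspace. Let $W_L$ be the smallest rational subspace containing $L$. It has dimension $\rk L$. Let $\bbT_L$ be its image and $\mu_L$ the Haar probability measure of $\bbT_L$. By the Kronecker--Weyl theorem, the proportion of $k\in(0,R)$ with $kL\in U$ tends to $\mu_L(U)$ whenever $U\cap\bbT_L$ has a null boundary in $\bbT_L$.

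Let $\Omega_0$ be the set of $\theta\in\Omega$ with $D(\theta)_{uv}\ne0$ for all $uv\in\Eo$. There $D(\theta)$ is irreducible. By Lemma~\ref{lem:matrix}, the type of $D(\theta)$ therefore partitions $\Omega_0$ into three sets $U_\pos$, $U_\ev$ and $U_\no$, of which the first two are open. By \eqref{eq:scaling},
\begin{equation}
\label{eq:small}
 \varepsilon L\in U_\pos\qquad\text{for every $L$ and all small }\varepsilon>0.
\end{equation}

\begin{proposition}
\label{prop:density}
For every $L$ we have $\mu_L(\Omega_0)=1$ and $\delta_*(L)=\mu_L(U_*)$ for $*\in\{\pos,\ev,\no\}$. Moreover, the following assertions are equivalent.
\begin{enumerate}
\item $L$ is not exceptional.
\item $D(\theta)$ has type $\ev$ for some $\theta\in\bbT_L\cap\Omega$.
\item $\bbT_L$ meets $U_\ev$.
\end{enumerate}
\end{proposition}
\begin{proof}
On the connected group $\bbT_L$, a trigonometric polynomial either vanishes identically or has a null zero set. Clearing denominators, we can write $\Omega_0=\{g\ne0\}$ with a trigonometric polynomial $g$. By \eqref{eq:small} we get $\mu_L(\Omega_0)=1$, and $k\mapsto g(kL)$ has only isolated zeros.

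By Lemma~\ref{lem:matrix} and the Tarski--Seidenberg theorem, each $U_*$ is a finite Boolean combination of sign conditions on trigonometric polynomials. These signs are locally constant on $\bbT_L$ outside a null set, so the Kronecker--Weyl theorem applies. By \eqref{eq:rep}, the measure $F(R)$ of $\{k\in(0,R):k^2\in\cS_*(L)\}$ is $\mu_L(U_*)R+o(R)$. Hence
\[
 |\cS_*(L)\cap(0,R^2)|=2RF(R)-2\int_0^RF(k)\,dk=\mu_L(U_*)R^2+o(R^2).
\]

Type $\ev$ is an open condition, and $D_{\lambda,\Vo}$ is continuous in $\lambda\notin\sigma(-\Delta_\Vo)$. Since $kL\in\Omega$ for all but isolated $k$, (i) implies (ii). Since $\Omega_0\cap\bbT_L$ is dense in $\bbT_L$, (ii) implies (iii). Finally, (iii) gives $\delta_\ev(L)=\mu_L(U_\ev)>0$ and thus (i).
\end{proof}

We next let the subtorus vary. Part (ii) of the following lemma is a form of Lawrence's theorem \cite{Law}.

\begin{lemma}
\label{lem:subtori}
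Let $U\subseteq\bbT$ be open.
\begin{enumerate}
\item There is $c>0$ such that $U$ has Haar measure at least $c$ in every subtorus that meets it.
\item Among the subtori disjoint from $U$, only finitely many are maximal, and each of the others lies in a maximal one.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider any sequence of subtori $\bbT_n$ with Haar probability measures $\mu_n$ and annihilators $\Gamma_n\subseteq\bbZ^E$. After passing to a subsequence, the indicator functions of the $\Gamma_n$ converge pointwise to that of a subgroup $\Gamma$. Like each $\bbZ^E/\Gamma_n$, the group $\bbZ^E/\Gamma$ is torsion free. So $\Gamma$ is the annihilator of a subtorus $\bbT_\infty$, with Haar measure $\mu_\infty$. As $\Gamma$ is finitely generated, we have $\Gamma\subseteq\Gamma_n$, that is, $\bbT_n\subseteq\bbT_\infty$, for large $n$. The indicator functions are the Fourier transforms of the measures. Thus $\mu_n\to\mu_\infty$ weakly, and $\mu_\infty(U)\le\liminf\mu_n(U)$.

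If all $\bbT_n$ meet $U$, then so does $\bbT_\infty$. Hence $\mu_\infty(U)>0$, which excludes $\mu_n(U)\to0$ and proves (i). If all $\bbT_n$ are disjoint from $U$, then $\mu_\infty(U)=0$, so $\bbT_\infty$ is disjoint from $U$ as well. The $\bbT_n$ therefore cannot be pairwise distinct and maximal. The last claim follows by comparing dimensions.
\end{proof}

Our last limit theorem concerns points of $\bbT_L$ at which some angles vanish. Approaching such a point in the direction $L$ has the effect of contracting the corresponding edges.

\begin{definition}
Let $H$ be a connected simple graph with positive vertex weights $\omega_v$, and let $\varphi\in\bbR^{E(H)}$. The \emph{clusters} of $\varphi$ are the components of the spanning subgraph formed by the edges with $\varphi_e=0$. A \emph{link} is an edge joining two different clusters. We call $\varphi$ a \emph{witness} if
\begin{enumerate}[label={\normalfont(W\arabic*)}]
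\item $\sin\varphi_e\ne0$ whenever $\varphi_e\ne0$, and $\sin\varphi_e<0$ for some $e$;
\item on the space $Y_\varphi$ of vectors that are constant on clusters, with squared norm $\sum\omega_vx_v^2$, the form
\[
 Q_\varphi(x):=\sum_{e=uv,\ \varphi_e\ne0}q_{\varphi_e}(x_u,x_v)
\]
has a simple lowest eigenvalue with a strictly positive eigenvector.
\end{enumerate}
\end{definition}

The \emph{conductance} between two adjacent clusters is the sum of $1/\sin\varphi_e$ over the links joining them. Lemma~\ref{lem:matrix}, applied in the basis of normalised indicator functions of the clusters, gives the following test:
\begin{equation}
\label{eq:test}
 \text{if (W1) holds and all conductances are positive, then $\varphi$ is a witness.}
\end{equation}

\begin{lemma}
\label{lem:contraction}
Let $(G,\Vo)$ be thin and let $\varphi$ be a witness for $\Go$ with unit weights. Choose an edge $e_j\in B_j$ for every $j$ with $\varphi_j\neq0$, and let $\theta$ equal $\varphi_j$ on $e_j$ and $0$ on all other edges. If such a choice is possible with $\theta\in\bbT_L$, then $L$ is not exceptional.
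\end{lemma}
\begin{proof}
Consider $\theta+\varepsilon L\in\bbT_L$ as $\varepsilon\downarrow0$, and let $j=uv$. If $\varphi_j=0$, then by \eqref{eq:scaling} the piece $G_j$ contributes $(x_u-x_v)^2/(\varepsilon R_j(L))+O(\varepsilon)$ to the form of $D(\theta+\varepsilon L)$.

If $\varphi_j\ne0$, then the matrix $N$ of the piece is $\varepsilon^{-1}K'+N_\varepsilon$. Here $K'$ is the Laplacian of $G_j-e_j$ with resistances $L$, and $N_\varepsilon$ tends to the matrix of $q_{\varphi_j}$ on $e_j$. Each of the two components of $G_j-e_j$ contains one outer vertex, so the inner block of $K'$ is positive definite. Let $\tilde x$ be the extension of $(x_u,x_v)$ that is constant on both components. Then $K'\tilde x=0$, and the extension solving the equations at the inner vertices is $\tilde x+O(\varepsilon)$. Hence the piece contributes $\langle N_\varepsilon(\tilde x+O(\varepsilon)),\tilde x\rangle\to q_{\varphi_j}(x_u,x_v)$.

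Thus $D(\theta+\varepsilon L)=\varepsilon^{-1}M+M_\varepsilon$, where $M$ is positive semidefinite with kernel $Y_\varphi$ and the form of $M_\varepsilon$ tends to $Q_\varphi$. Let $y$ be the normalised eigenvector in (W2). Every unit eigenvector $x_\varepsilon$ for the lowest eigenvalue satisfies
\[
 \varepsilon^{-1}\langle Mx_\varepsilon,x_\varepsilon\rangle+\langle M_\varepsilon x_\varepsilon,x_\varepsilon\rangle\le\langle M_\varepsilon y,y\rangle .
\]
So every limit point lies in $Y_\varphi$ and minimises $Q_\varphi$ on its unit sphere, that is, it equals $\pm y$. For small $\varepsilon$, each of these eigenvectors therefore has entries of one strict sign, and this also forces the eigenvalue to be simple. If $\sin\varphi_j<0$, then the entry of $D(\theta+\varepsilon L)$ belonging to $j$ tends to $-1/\sin\varphi_j>0$. Hence the matrix has type $\ev$, and Proposition~\ref{prop:density} applies.
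\end{proof}

\section{Densities of positivity and eventual positivity}
\label{sec:densities}
\begin{proof}[Proof of Theorem~\ref{thm:all}]
Part (i) is contained in Proposition~\ref{prop:density}. The torus $\bbT_L$ always meets $U_\pos$ by \eqref{eq:small}, and it meets $U_\ev$ unless $L$ is exceptional. So (ii) and (iv) follow from Lemma~\ref{lem:subtori}(i). If $m\ge2$, then by \eqref{eq:symmetry} and Lemma~\ref{lem:matrix}(iv) the set $U_\pos\cup U_\ev$ is disjoint from its image under $\theta\mapsto-\theta$. This map preserves $\mu_L$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Here $\mu_L=\mu$, so the densities do not depend on $L$. We may assume $m\ge2$.

(i) For $s\in\{\pm1\}^\Vo$ let $A_s$ be the set of $\theta\in\Omega_0$ for which the lowest eigenvalue of $D(\theta)$ is simple and has an eigenvector with strict sign pattern $s$. Then $A_s=A_{-s}$. By Lemma~\ref{lem:generic}, the $2^{m-1}$ sets obtained in this way partition $\bbT$ up to a null set. By \eqref{eq:symmetry} we have $A_s=A_\one+h_s$, so they have equal measure. It remains to note that $A_\one=U_\pos\cup U_\ev$.

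(ii) For $j\in\Eo$, the entry of $D(\theta)$ belonging to $j$ depends only on the angles in $G_j$. These entries are therefore independent random variables. Each is an odd function and is non-zero almost everywhere. Hence they are all negative with probability $2^{-|\Eo|}$.

(iii) By (i) it suffices to show $\delta_\pos\le2^{-m}$. If $(G,\Vo)$ is thin, this follows from (ii), as $|\Eo|\ge m$. Otherwise $\Go$ contains a triangle $uvw$. The product $D(\theta)_{uv}D(\theta)_{vw}D(\theta)_{wu}$ is odd and has no zeros in $\Omega_0$, so it is negative on a set of measure $1/2$. This set contains $U_\pos$ and, by \eqref{eq:symmetry}, is invariant under all shifts $h_s$. It thus contains the $2^{m-1}$ disjoint sets $U_\pos+h_s\subseteq A_s$, and $2^{m-1}\delta_\pos\le1/2$.
\end{proof}

\section{Exceptional edge lengths}
\label{sec:exceptional}
\subsection{Graphs without inner vertices}
Together with Lemma~\ref{lem:contraction}, the following proposition for $H=G$ and $W=W_L$ proves Theorem~\ref{thm:exceptional}(ii).

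\begin{proposition}
\label{prop:witness}
Let $H$ be a connected simple graph with $p$ positively weighted vertices that contains a cycle. Let $W\subseteq\bbR^{E(H)}$ be a subspace of dimension at least $p-1$ that contains a strictly positive vector. Then $W$ contains a witness.
\end{proposition}

We use a standard fact on polytopes: the vertices outside a given face induce a connected subgraph of the edge graph. Indeed, take a non-negative affine function vanishing exactly on that face. From each vertex, an increasing edge path leads to the face where the function is maximal, and the edge graph of that face is connected. Dually, the facets not containing a given vertex are connected under adjacency. The same statements hold for the extreme rays and facets of a pointed polyhedral cone.

\begin{proof}
Suppose that $W$ contains no witness. We regard each edge $e$ as the linear functional $w\mapsto w_e$.

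\emph{Step 1: forests.} If some $w\in W\setminus\{0\}$ vanished on a spanning tree, then a small multiple of $w$ or $-w$ would be a witness with a single cluster. So $\dim W=p-1$, and the edges of any forest are linearly independent on $W$.

\emph{Step 2: faces.} The cone $\cK:=W\cap[0,\infty)^{E(H)}$ is pointed and has dimension $p-1\ge2$. The clusters and links of a face $\Phi$ are those of any point in its relative interior. By a \emph{ray} we mean a face of dimension one.

Every facet $\Phi'$ of a face $\Phi$ is the zero set in $\Phi$ of a link of $\Phi$. Otherwise take relative interior points $w'$ of $\Phi'$ and $w$ of $\Phi$. For small $\varepsilon>0$, the vector $w'-\varepsilon w$ has the same zero entries as $w$, is positive on all links and has a negative entry. By \eqref{eq:test} a small multiple of it is a witness.

Passing to a facet thus lowers the number of clusters, so $\Phi$ has at most $\dim\Phi+1$ of them. Let $F$ be a maximal forest among the edges vanishing on $\Phi$. By Step~1 we have $|F|\le p-1-\dim\Phi$. Hence there are exactly $\dim\Phi+1$ clusters, each facet merges exactly two of them, and $\lin\Phi$ is the common kernel of $F$ in $W$. Adding to $F$ two links that join different pairs of clusters gives a forest. Consequently,
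\begin{equation}
\label{eq:independent}
 \text{two links joining different pairs of clusters are independent on }\lin\Phi.
\end{equation}

\emph{Step 3: rays.} Let $w$ generate a ray, so that it has two clusters. Suppose that $w$ has two different positive entries. For $t$ slightly larger than $\pi/\max_ew_e$, the numbers $\sin(tw_e)$ with $w_e\ne0$ are non-zero and take both signs. The conductance of $tw$ is an odd meromorphic function of $t$ that is positive for small $t>0$. So we can choose $t$ such that it is non-zero, and then $tw$ or $-tw$ is a witness. Hence every ray is generated by a vector with entries in $\{0,1\}$, with which we identify it.

In particular, let $\alpha,\beta$ be the coordinates on a two-dimensional face with respect to its rays. On that face every edge equals $0$, $\alpha$, $\beta$ or $\alpha+\beta$.

\emph{Step 4: on every face, links that join the same pair of clusters are equal as functionals.} Suppose not, and let $\Phi$ be a minimal face on which this fails, say for the clusters $A$ and $B$. We call the links between these clusters \emph{$AB$-links}. By Step~3, $d:=\dim\Phi\ge2$.

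Let $d=2$. There are three clusters, and $H$ is connected. By \eqref{eq:independent}, the $AB$-links represent exactly two of the functionals $\alpha,\beta,\alpha+\beta$, and exactly one other pair of clusters is adjacent, through links representing the third. After exchanging $\alpha$ and $\beta$ if necessary, the $AB$-links represent either $\{\alpha,\beta\}$ or $\{\alpha,\alpha+\beta\}$. Take $\alpha=\pi-\varepsilon$, with $\beta=-\pi/2$ in the first case and $\beta=\pi/2$ in the second. For small $\varepsilon>0$ both conductances are positive and one sine is negative, so we have a witness.

Let $d\ge3$. We first show that every facet of $\Phi$ is the zero set of an $AB$-link. Suppose that a facet is the zero set of another link $h$. It does not merge $A$ and $B$, so by minimality all differences of $AB$-links are multiples of $h$. Some difference is non-zero, so there is only one such facet. As $\Phi$ has at least three facets, two further ones are given by $AB$-links $g$ and $g'$, and we may assume $g=g'+sh$ with $s>0$. But then $g$ vanishes only where both $g'$ and $h$ do, so it does not define a facet, a contradiction.

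Now let $g$ and $g'$ be $AB$-links defining adjacent facets. Their intersection is a facet of $\{g=0\}$, so it is the zero set there of a link $h$ of $\{g=0\}$. Then $h$ is a link of $\Phi$, but not an $AB$-link. Hence $h=sg+s'g'$ on $\Phi$, with $s,s'\ne0$ by \eqref{eq:independent}. Evaluating at rays that lie in just one of the two facets gives $s=s'=1$. As $h\le1$ on rays, no ray of $\Phi$ lies outside two adjacent facets. The facets missing a given ray are connected under adjacency, so each ray lies outside exactly one facet. It follows that the rays form a basis of $\lin\Phi$, and that the dual basis $g_1,\dots,g_d$ consists of the functionals defining the facets.

Every edge is a sum of distinct $g_i$, possibly the empty sum. Let $n_i\ge1$ be the number of $AB$-links equal to $g_i$, and assume that $n_1$ is the smallest. Take the point with $g_1=-t$ and $g_i=3t/2$ for $i\ge2$, where $t>0$ is small. The sum consisting of $g_1$ alone is negative, and all other non-empty sums are positive. By \eqref{eq:independent}, all links equal to $g_1$ are $AB$-links. The conductance between $A$ and $B$ is at least
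\[
 -\frac{n_1}{\sin t}+\frac{n_2+n_3}{\sin(3t/2)}>0 .
\]
We again have a witness, and Step~4 is proved.

\emph{Step 5: a triangle of clusters.} On every face, each edge is either a link or zero. This is true for $\cK$. It is inherited by facets, because by Step~4 all links between the two merged clusters vanish together.

Suppose that adjacent rays of $\cK$ always have disjoint supports. The rays on which a given edge is non-zero are connected under adjacency, so there is exactly one of them. Thus the supports of the rays partition $E(H)$, and there are $p-1$ rays. Two edges in the same support would be equal on $W$, which contradicts Step~1 since $H$ is simple. So $|E(H)|=p-1$, which is impossible as $H$ has a cycle.

Hence there is a two-dimensional face on which some edge equals $\gamma:=\alpha+\beta$. By Step~2, $\alpha$ and $\beta$ occur as well. By Step~4 and \eqref{eq:independent} we can name the clusters $A,B,C$ such that the non-zero edges are $n_\alpha\ge1$ links $\alpha$ between $A$ and $B$, $n_\beta\ge1$ links $\beta$ between $B$ and $C$, and $n_\gamma\ge1$ links $\gamma$ between $A$ and $C$.

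\emph{Step 6: conclusion.} If $n_\alpha\ne n_\beta$, take $\alpha=-\beta=\pm\pi/2$. There are two clusters, with conductance $\pm(n_\alpha-n_\beta)$, so one of the signs gives a witness.

If $n_\alpha=n_\beta=n$, take $\alpha=3\pi/4$ and $\beta=\gamma-\alpha$ with $\gamma>0$ small. Then $\sin\beta<0<\sin\alpha,\sin\gamma$, and there are numbers $v_A<0<v_B,v_C$ with
\[
 v_Av_B=-\frac n{\sin\alpha},\qquad v_Bv_C=-\frac n{\sin\beta},\qquad v_Av_C=-\frac{n_\gamma}{\sin\gamma}.
\]
The form in (W2) equals $\sum_Xd_Xx_X^2+\bigl(\sum_Xv_Xx_X\bigr)^2$, where $X$ runs through the three clusters. Using $\gamma=\alpha+\beta$ we find
\begin{align*}
 d_A&=n\cot\alpha+n_\gamma\cot\gamma+\frac{n_\gamma\sin\beta}{\sin\alpha\sin\gamma}=(n+n_\gamma)\cot\alpha,\\
 d_B&=n(\cot\alpha+\cot\beta)+\frac{n^2\sin\gamma}{n_\gamma\sin\alpha\sin\beta}=\Bigl(n+\frac{n^2}{n_\gamma}\Bigr)(\cot\alpha+\cot\beta),
\end{align*}
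and likewise $d_C=(n+n_\gamma)\cot\beta$. Let $\omega_X$ be the total weight of $X$. We have $\cot\alpha=-1$, and $\cot\beta\to1$ as $\gamma\to0$. Hence $d_A/\omega_A<d_B/\omega_B<d_C/\omega_C$ for small $\gamma$.

The function $\sigma\mapsto1+\sum_Xv_X^2/(d_X-\sigma\omega_X)$ has a zero between any two consecutive poles and one beyond the last pole. These three zeros are the eigenvalues, with eigenvectors $\bigl(v_X/(d_X-\sigma\omega_X)\bigr)_X$. The lowest lies between $d_A/\omega_A$ and $d_B/\omega_B$, so its eigenvector is strictly positive. This witness is the final contradiction.
\end{proof}

\subsection{Graphs with inner vertices}
We turn to Theorem~\ref{thm:exceptional}(i). If $\rk L\ge|E|-1$, then there is $a\in\bbR^E\setminus\{0\}$ with
\[
 L\in a^\perp\subseteq W_L .
\]
We fix $a$ throughout this subsection. Since $L$ is strictly positive, $a$ has entries of both signs.

Call resistances $r$ \emph{favourable} if $\Lambda(r)$ is defined, is positive definite on $\one^\perp$ and has a positive off-diagonal entry. Then $\Lambda(r)$ has type $\ev$. By \eqref{eq:scaling} and Proposition~\ref{prop:density}, a favourable $r\in a^\perp$ shows that $L$ is not exceptional. Note that favourable resistances on a spanning subgraph stay favourable when the missing edges are added with resistances of large modulus and arbitrary sign.

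\begin{proposition}
\label{prop:thick}
If an inner component has at least three outer neighbours, then $a^\perp$ contains favourable resistances.
\end{proposition}
\begin{proof}
There are an inner vertex $v_0$ and paths $P_1,P_2,P_3$ from $v_0$ to outer vertices $u_1,u_2,u_3$ that share only $v_0$ and meet no other outer vertex. Extend their union to a spanning tree $T$, and let $X$ be the set of edges outside $T$ with $a_e\ne0$.

\emph{Step 1.} Let $H\supseteq T$ be a subgraph in which $v_0$ separates $u_1$ from $u_2$. Let $r^\varepsilon$ equal $-\varepsilon$ on $P_3$, and suppose that it converges to positive values on the other edges of $H$ as $\varepsilon\downarrow0$. We claim that $r^\varepsilon$ is favourable on $H$ for small $\varepsilon$.

Let $I$ be the set of inner vertices on $P_3$. Delete the edges of $P_3$ from $H$ and eliminate the vertices in $\Vi\setminus I$ by a Schur complement. This gives a Laplacian $\Lambda'$ on $\Vo\cup I$ with non-negative weights that converge as $\varepsilon\to0$. The weight of $u_1u_2$ is zero, because $v_0\in I$ separates these vertices. The weights of $u_1v_0$ and $u_2v_0$ have positive limits, because of the paths $P_1$ and $P_2$.

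Let $K_3$ be the Laplacian of $P_3$ with unit resistances. Its $I\times I$ block $C$ is invertible, and $C^{-1}$ has strictly positive entries. The matrix $\Lambda(r^\varepsilon)$ is obtained from $\Lambda'-\varepsilon^{-1}K_3$ by eliminating $I$. For $x\in\bbR^\Vo$ let $\tilde x$ be its extension by the value $x_{u_3}$ on $I$, so that $K_3\tilde x=0$. The extension solving the equations on $I$ differs from $\tilde x$ by $\varepsilon C^{-1}(\Lambda'\tilde x)|_I+O(\varepsilon^2)$. Hence
\[
 \langle\Lambda(r^\varepsilon)x,y\rangle=\langle\Lambda'\tilde x,\tilde y\rangle
 +\varepsilon\bigl\langle C^{-1}(\Lambda'\tilde x)|_I,(\Lambda'\tilde y)|_I\bigr\rangle+O(\varepsilon^2).
\]
As $H$ is connected, the limit of the first term is positive definite on $\one^\perp$. For $x=\mathbf e_{u_1}$ and $y=\mathbf e_{u_2}$ the first term vanishes. In that case $(\Lambda'\tilde x)|_I$ and $(\Lambda'\tilde y)|_I$ are non-positive, and their entries at $v_0$ have negative limits. So $\Lambda(r^\varepsilon)_{u_1u_2}>0$ for small $\varepsilon$, and the claim follows.

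\emph{Step 2.} Let $|X|\ge2$. By Step~1 there are favourable resistances on $T$. Extend them to some $r\in a^\perp$. There is also $s\in a^\perp$ that vanishes on $T$ and nowhere else. Then $r+ts$ is favourable for large $t$.

\emph{Step 3.} Let $|X|\le1$ and $H:=T\cup X$. Choose edges $e_+,e_-$ with $a_{e_+}>0>a_{e_-}$ and $X\subseteq\{e_+,e_-\}$. We claim that the three paths can be numbered so that $e_\pm\notin P_3$ and $v_0$ separates $u_1$ from $u_2$ in $H$. Indeed, each of $e_+$ and $e_-$ excludes at most one candidate for $P_3$. An edge of $T$ excludes a path only by lying on it. An edge of $X$ excludes $P_i$ only by joining the components of $T-v_0$ that contain the other two end vertices.

As $e_\pm\notin P_3$, there are positive resistances on $E(H)\setminus P_3$ with $\sum_{e\in E(H)\setminus P_3}a_er_e=0$. Put $-\varepsilon$ on $P_3$ and change $r_{e_+}$ by $O(\varepsilon)$ so that $\sum_{e\in E(H)}a_er_e=0$. By Step~1 the result is favourable on $H$. Since $a$ vanishes outside $H$, we can give large resistances to the remaining edges.
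\end{proof}

Now let $(G,\Vo)$ be thin. Call a piece $G_j$ \emph{rigid} in either of the following two cases. In the first, $a$ vanishes on $G_j$, and we put $\bar a_j:=0$. In the second, $B_j$ is a path between the two outer vertices, $a$ has a constant value $\bar a_j\ne0$ on $B_j$, and $a$ vanishes on the rest of $G_j$.

\begin{lemma}
\label{lem:flexible}
If $G_j$ is not rigid and $s\ne0$, then there are resistances $r$ on $G_j$ with $\sum_{e\in E(G_j)}a_er_e=s$ for which $R_j(r)$ is defined and lies in $(0,1)$.
\end{lemma}
\begin{proof}
Both quantities are homogeneous of degree one. So it suffices to make the sum arbitrarily large, of either sign, while $R_j(r)$ stays positive and bounded.

Suppose that $a_e\ne0$ for some edge $e\notin B_j$ of $G_j$. Let $r_e\to\pm\infty$ and keep all other resistances equal to $1$. If $G_j-e$ is connected, then $R_j(r)$ tends to its effective resistance. Otherwise $e$ cuts off a set of inner vertices and carries no current. Then $R_j(r)$ is defined, positive and independent of $r_e$.

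Suppose now that $a$ vanishes on all edges of $G_j$ outside $B_j$, and give these edges a common resistance $\rho\ne0$. The piece is a series connection of the edges in $B_j$ and the components of $G_j-B_j$. Therefore
\[
 R_j(r)=\sum_{e\in B_j}r_e+\rho R'
\]
whenever the right-hand side is non-zero. Here $R'\ge0$ is a constant that vanishes only if $B_j$ is a path between the outer vertices. As $G_j$ is not rigid, $\sum_{e\in B_j}a_er_e$ is not a multiple of this linear form in $((r_e)_{e\in B_j},\rho)$. It is thus unbounded in both directions on the hyperplane where the form equals $1$. A small perturbation makes all resistances non-zero.
\end{proof}

\begin{proposition}
\label{prop:thin}
If $(G,\Vo)$ is thin, $\Go$ has a cycle and $\rk L\ge|E|-1$, then $L$ is not exceptional.
\end{proposition}
\begin{proof}
Let $i=uv$ be any edge on a cycle of $\Go$. Resistances $r$ are favourable if
\begin{equation}
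\label{eq:one-negative}
 R_h(r)>0\quad\text{for all }h\ne i\qquad\text{and}\qquad -R_i(r)>\sum_{h\ne i}R_h(r);
\end{equation}
compare \cite{ZB}. Indeed, let $Q$ be the form of the connected network $\Go-i$. The Cauchy--Schwarz inequality along a path from $u$ to $v$ gives $(x_u-x_v)^2\le Q(x)\sum_{h\ne i}R_h(r)$. So the form of $\Lambda(r)$ dominates a positive multiple of $Q$, while $\Lambda(r)_{uv}>0$. Let $r^{(i)}$ equal $-tL$ on $G_i$ and $L$ elsewhere, with $t$ so large that $tR_i(L)>1+\sum_{h\ne i}R_h(L)$. If $a$ vanishes on $G_i$, then $r^{(i)}\in a^\perp$ and we are done. So we assume that $a$ does not vanish identically on any piece belonging to an edge on a cycle.

Suppose that some piece $G_j$ is not rigid, and choose an edge $i\ne j$ on a cycle. Perturb $r^{(i)}$ slightly on $G_i$, if necessary, so that the edges outside $G_j$ make a non-zero contribution to $a\cdot r^{(i)}$. By Lemma~\ref{lem:flexible} we can cancel this contribution by new resistances on $G_j$ with $0<R_j<1$. The result lies in $a^\perp$ and satisfies \eqref{eq:one-negative}.

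Finally, suppose that all pieces are rigid. The edges $j$ with $\bar a_j=0$ are bridges of $\Go$. Contracting them gives a connected simple graph $H$ with a cycle. We weight each vertex of $H$ by the number of outer vertices merged into it. The space
\[
 W:=\Bigl\{\varphi\in\bbR^{E(H)}:\sum_j\bar a_j\varphi_j=0\Bigr\}
\]
has dimension $|E(H)|-1\ge|V(H)|-1$ and contains the strictly positive vector $\bigl(\sum_{e\in B_j}L_e\bigr)_j$. By Proposition~\ref{prop:witness} it contains a witness. Extended by zero, this is a witness for $\Go$ with unit weights. The vector $\theta$ built from it in Lemma~\ref{lem:contraction} lies in $a^\perp\subseteq W_L$, so that lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
Part (i) follows from Propositions~\ref{prop:thick} and~\ref{prop:thin}, and part (ii) from Proposition~\ref{prop:witness} and Lemma~\ref{lem:contraction}.

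For (iii), let $W_1,\dots,W_n$ be the rational subspaces belonging to the maximal subtori disjoint from $U_\ev$; see Lemma~\ref{lem:subtori}(ii). By Proposition~\ref{prop:density}, $L$ is exceptional if and only if it lies in some $W_i$. Discard those $W_i$ that contain no strictly positive vector. Each remaining $W_i$ contains a strictly positive $L$ outside its countably many proper rational subspaces. This $L$ is exceptional and has $\rk L=\dim W_i$, so (i) and (ii) give the bounds on the dimension.
\end{proof}

\subsection{Recognising exceptional lengths}
\begin{proof}[Proof of Proposition~\ref{prop:hard}]
The following problem is NP-complete \cite[Problem~LO4]{GJ}: given triples $\{i,j,k\}\subseteq\{1,\dots,n\}$, decide whether there is $z\in\{0,1\}^n$ with $z_i+z_j+z_k=1$ for every given triple.

Let $\tau,\tau_0,\dots,\tau_n$ be rationally independent numbers with $0<\tau_i<\tau/3$. Take a triangle with lengths $\tau$, $\tau$ and $\tau-\tau_0$. Attach pendant edges with lengths
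\begin{gather*}
 \tau,\ 2\tau,\ 4\tau,\ 8\tau,\ 16\tau,\qquad\quad
 \tau+\tau_i,\ \ \tau\pm3\tau_i\quad(0\le i\le n),\\
 2\tau\pm(\tau_i+\tau_j+\tau_k-\tau_0)\quad\text{for every given triple.}
\end{gather*}
The points of $\bbT_L$ arise by replacing $\tau$ and the $\tau_i$ with arbitrary angles $t$ and $t_i$.

Given a solution $z$, put $z_0=1$, $t=0$ and $t_i=2\pi z_i/3$. Modulo $2\pi$, the triangle has angles $0$, $0$ and $-2\pi/3$, and every pendant edge has angle $0$ or $2\pi/3$. These angles form a witness by \eqref{eq:test}. By Lemma~\ref{lem:contraction}, $L$ is not exceptional.

Conversely, suppose that $t$ and the $t_i$ give a point of $U_\ev$. By Lemma~\ref{lem:matrix}(iv), all pendant edges have a positive sine. The first five force $t\in(0,\pi/16)$ modulo $2\pi$. From $\sin(t\pm3t_i)>0$ we then get $t_i=2\pi z_i/3+\eta_i$ modulo $2\pi$, with $z_i\in\{0,1,2\}$ and $|\eta_i|<t/3$. Each of the angles $t+t_i$, $t-t_0$ and $2t\pm(t_i+t_j+t_k-t_0)$ now has the form $2\pi\ell/3+\zeta$ with $\ell\in\bbZ$ and $\zeta\in(0,\pi/3)$. Its sine is negative if and only if $\ell\equiv2\pmod3$. Hence $z_i\in\{0,1\}$ for all $i$, and $z_i+z_j+z_k\equiv z_0\pmod3$ for every given triple. As the semigroup is not positive, some sine is negative, and this can only be $\sin(t-t_0)$. Thus $z_0=1$, and $(z_1,\dots,z_n)$ is a solution.
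\end{proof}

\appendix
\section{Appendix: Symmetric matrix semigroups}
\label{sec:appendix}
A real symmetric matrix has a \emph{positive ground state} if its lowest eigenvalue is simple and has a strictly positive eigenvector. This is an open, semialgebraic condition. The following consequences of the Perron--Frobenius theorem are standard; compare \cite{NT} and \cite[Appendix~A]{DGK}.

\begin{lemma}
\label{lem:matrix}
Let $M$ be a real symmetric $m\times m$ matrix.
\begin{enumerate}
\item $(e^{-tM})_{t\ge0}$ is positive if and only if all off-diagonal entries of $M$ are non-positive. It is strongly positive if and only if, in addition, $M$ is irreducible.
\item It is eventually strongly positive if and only if $M$ has a positive ground state.
\item If it is eventually positive and $M$ is irreducible, then it is eventually strongly positive.
\item Let $m\ge2$ and let $M$ have a positive ground state. Then $-M$ does not have one. Moreover, for every partition of the indices into two non-empty sets, there are $u$ and $v$ in different sets with $M_{uv}<0$.
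\end{enumerate}
\end{lemma}
\begin{proof}
For (i), differentiate at $t=0$ in one direction, and expand $e^{t(\omega I-M)}$ for large $\omega$ in the other.

By the spectral theorem, $M$ and $e^{-tM}$ are polynomials in each other for $t>0$. So one is irreducible if and only if the other is. If $e^{-tM}$ is non-negative and irreducible for some $t>0$, then $M$ has a positive ground state by the Perron--Frobenius theorem. Conversely, if $y$ is a normalised positive ground state with eigenvalue $\sigma$, then $e^{t\sigma}e^{-tM}\to yy^T$. This proves (ii) and (iii).

In (iv), the eigenvectors for the largest eigenvalue are orthogonal to $y$, so they are not positive. If all entries across a partition were non-negative, then reversing the sign of $y$ on one side would not increase $\langle My,y\rangle$. This contradicts the simplicity of $\sigma$.
\end{proof}

\begin{thebibliography}{99}
\small
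\bibitem{ABB} L.~Alon, R.~Band and G.~Berkolaiko, \emph{Nodal statistics on quantum graphs}, Comm. Math. Phys. \textbf{362} (2018), 909--948.
\bibitem{AM} W.~Arendt and R.~Mazzeo, \emph{Friedlander's eigenvalue inequalities and the Dirichlet-to-Neumann semigroup}, Commun. Pure Appl. Anal. \textbf{11} (2012), 2201--2212.
\bibitem{BB} R.~Band and G.~Berkolaiko, \emph{Universality of the momentum band density of periodic networks}, Phys. Rev. Lett. \textbf{111} (2013), 130404.
\bibitem{BG} F.~Barra and P.~Gaspard, \emph{On the level spacing distribution in quantum graphs}, J. Stat. Phys. \textbf{101} (2000), 283--319.
\bibitem{CHS} L.~Chen, B.~Hua and Y.~Shi, \emph{Generic properties of discrete Steklov eigenfunctions}, arXiv:2607.20267.
\bibitem{Chen} W.~Chen et al., \emph{On spectral properties of signed Laplacians with connections to eventual positivity}, arXiv:2009.03581.
\bibitem{D14} D.~Daners, \emph{Non-positivity of the semigroup generated by the Dirichlet-to-Neumann operator}, Positivity \textbf{18} (2014), 235--256.
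\bibitem{DGK16} D.~Daners, J.~Gl\"uck and J.~B.~Kennedy, \emph{Eventually positive semigroups of linear operators}, J. Math. Anal. Appl. \textbf{433} (2016), 1561--1593.
\bibitem{DGK} D.~Daners, J.~Gl\"uck and J.~B.~Kennedy, \emph{Positivity properties of the Dirichlet-to-Neumann operator on graphs}, arXiv:2502.16512.
\bibitem{GJ} M.~R.~Garey and D.~S.~Johnson, \emph{Computers and Intractability}, Freeman, San Francisco, 1979.
\bibitem{Law} J.~Lawrence, \emph{Finite unions of closed subgroups of the $n$-dimensional torus}, Report NISTIR 88-3777, National Institute of Standards and Technology, 1988.
\bibitem{NT} D.~Noutsos and M.~J.~Tsatsomeros, \emph{Reachability and holdability of nonnegative states}, SIAM J. Matrix Anal. Appl. \textbf{30} (2008), 700--712.
\bibitem{PPP} C.~Poignard, T.~Pereira and J.~P.~Pade, \emph{Spectra of Laplacian matrices of weighted graphs: structural genericity properties}, SIAM J. Appl. Math. \textbf{78} (2018), 372--394.
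\bibitem{RR} G.~Rivi\`ere and J.~Royer, \emph{Spectrum of a non-selfadjoint quantum star graph}, arXiv:1911.04760.
\bibitem{ZB} D.~Zelazo and M.~B\"urger, \emph{On the definiteness of the weighted Laplacian and its connection to effective resistance}, arXiv:1408.2187.
\end{thebibliography}

\end{document}
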